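\documentclass[aps,pre,reprint,longbibliography]{revtex4-1}

\usepackage{amsmath,amssymb,hyperref}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\var}[1]{\langle\langle #1^2\rangle\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Optimal thermodynamic uncertainty relations with feedback and unobserved experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Thermodynamic uncertainty relations limit the precision of an observable in terms of entropy production. Those that follow from a general fluctuation relation remain valid under measurement and feedback, but they require the statistics of the observable in a backward experiment. We consider any number of experiments connected by fluctuation relations, with the mean and the variance of the observable known in only two of them. We determine all constraints that these moments place on the mean entropy productions and information terms: they are the constraints of a system with two outcomes. For two experiments, this reproduces the best known bound. Adding a third separates dissipation from information and yields optimal bounds that contain no backward moments. For time-symmetric feedback protocols, we obtain the exact trade-off between the precision of a current, the entropy production $\av{\sigma}$, and the mutual information $\av{I}$, all taken in the forward experiment. In particular, a current without fluctuations requires $\av{I}\geq\ln(1+e^{-\av{\sigma}})$. An engine that flips one out of many thermal two-level systems approaches every point of this trade-off.
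\end{abstract}

\maketitle

\section{Introduction}
Work, heat, and currents in small machines vary strongly from one run to the next. Stochastic thermodynamics \cite{seifert} restricts these variations through two kinds of general statements, fluctuation relations and thermodynamic uncertainty relations (TURs) \cite{barato,gingrich}. Both have been extended to machines controlled by measurement and feedback \cite{horowitz,sagawa,potts2018,potts2019,vu2020}, and the extensions have been tested on information engines \cite{paneru,dotengine}. Such an engine can draw on two resources to become precise, dissipation and information. Here we determine how much precision the fluctuation relations allow for given amounts of each.

The original TUR states that a current $\phi$ in a stationary Markov jump process obeys $\var{\phi}/\av{\phi}^2\geq2/\av{\sigma}$, where $\var{\phi}=\av{\phi^2}-\av{\phi}^2$ is the variance and $\sigma$ is the entropy production \cite{barato,gingrich}. Bounds that need no assumption on the dynamics follow from the fluctuation relation
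\begin{equation}
\label{eq:fr}
P_{\rm B}(-\phi,-\sigma_{\rm I})=e^{-\sigma_{\rm I}}P(\phi,\sigma_{\rm I}).
\end{equation}
Here $P_{\rm B}$ describes a backward experiment, and $\sigma_{\rm I}$ is the entropy production, supplemented by an information term if feedback is applied. For $P_{\rm B}=P$, Eq.~\eqref{eq:fr} implies a TUR \cite{hasegawa}, whose optimal form is \cite{timpanaro2019}
\begin{equation}
\label{eq:symtur}
\av{\sigma_{\rm I}}\geq2t\artanh t,\hspace{.7cm}t=\frac{|\av{\phi}|}{\sqrt{\av{\phi^2}}}.
\end{equation}
The number $t\in[0,1]$ measures precision, since $\var{\phi}/\av{\phi}^2=t^{-2}-1$. Under feedback, one generally has $P_{\rm B}\neq P$. For this case, Potts and Samuelsson \cite{potts2019} proved (see also Ref.~\cite{proesmans})
\begin{equation}
\label{eq:ps}
\frac{\var{\phi}+\var{\phi}_{\rm B}}{(\av{\phi}+\av{\phi}_{\rm B})^2}\geq\frac{1}{e^{(\av{\sigma_{\rm I}}+\av{\sigma_{\rm I}}_{\rm B})/2}-1}.
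\end{equation}

Later work produced a variant of Eq.~\eqref{eq:ps} that reduces to Eq.~\eqref{eq:symtur} \cite{francica}, bounds that use the full distribution of $\sigma_{\rm I}$ \cite{timpanaro2024}, and bounds for several observables \cite{salazar}. The optimal relation between the six quantities in Eq.~\eqref{eq:ps} follows from a theorem of Nishiyama and Sason \cite{nishiyama}: among all pairs of distributions with given variances and given, distinct means, the relative entropy is smallest for a pair with two outcomes. All of these results concern a single pair of experiments and require moments of $\phi$ in both. They also contain dissipation and information only through the sum $\sigma_{\rm I}$.

Bounds on the forward precision alone are known in special settings. Reference \cite{vu2020} obtains Eq.~\eqref{eq:symtur} for stationary feedback, with the relative entropy between the forward process and its own time reverse as the cost. This cost typically diverges for error-free measurements, although the information stays finite. Reference \cite{vu2025} identifies a class of open quantum systems without feedback in which the same cost is the sum of the entropy production and a forward-backward asymmetry. References \cite{honma,tojo} derive TURs that are linear in dissipation and information for monitored systems coupled to Markovian baths. These contain a correction factor that must be computed from the dynamics.

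Here we solve the general problem of $n$ experiments that are connected by fluctuation relations, where $\phi$ is observed in only two of them. We find the complete set of constraints on the $n(n-1)$ relative entropies between the experiments. The case $n=2$ is the theorem of Ref.~\cite{nishiyama}. The case $n=3$ strengthens it in the setting of Ref.~\cite{potts2019}, because every feedback process comes with a third experiment in which the protocols are replayed without feedback. It also allows us to treat the backward experiment as unobserved, which yields the optimal extension of Eq.~\eqref{eq:symtur} to $P_{\rm B}\neq P$.

\section{The uncertainty relations}
\subsection{Derivation}
By an experiment we mean a probability distribution $P_i(\omega)$, $i=1,\dots,n$, on a common set of trajectories $\omega$. Any two experiments are connected by a relation $P_j=e^{-\sigma_{ij}}P_i$ of the type of Eq.~\eqref{eq:fr}. Depending on the pair, $\sigma_{ij}$ is an entropy production, an information term, or a sum of both. Its average is the relative entropy
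\begin{equation}
\label{eq:dij}
D_{ij}=\av{\sigma_{ij}}_i=\sum_\omega P_i(\omega)\ln\frac{P_i(\omega)}{P_j(\omega)}.
\end{equation}
The observable $\phi(\omega)$ is recorded only in experiments 1 and 2. There, it has finite variances $V_1$ and $V_2$, and its means differ by $\Delta=\av{\phi}_1-\av{\phi}_2\neq0$. Changing the sign of $\phi$ if necessary, we take $\Delta>0$. Nothing is assumed about $\phi$ in the other experiments. For now, we let the set of trajectories be finite and all probabilities be positive. Appendix \ref{app:general} removes this restriction.

Following Ref.~\cite{nishiyama}, we compare the experiments with a binary system, i.e., a system with two outcomes $\pm$ and probabilities $\hat P_i(\pm)=(1\pm t_i)/2$. The relative entropy between binary distributions with biases $t$ and $u$ is
\begin{equation}
\label{eq:d}
d(t\|u)=\frac{1+t}{2}\ln\frac{1+t}{1+u}+\frac{1-t}{2}\ln\frac{1-t}{1-u}.
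\end{equation}
We fix the first two biases to
\begin{equation}
\label{eq:t12}
t_{1,2}=\frac{V_2-V_1\pm\Delta^2}{\sqrt{\Delta^4+2\Delta^2(V_1+V_2)+(V_1-V_2)^2}}.
\end{equation}
With $\ell=\Delta/(t_1-t_2)$, they satisfy $V_i=\ell^2(1-t_i^2)$. The binary observable with values $\av{\phi}_1-\ell t_1\pm\ell$ therefore has the same means and variances as $\phi$. Since all probabilities are positive, so are the variances, and $|t_{1,2}|<1$. For $0\leq s\leq1$, we have the Chapman-Robbins bound \cite{chapman,nishiyama}
\begin{equation}
\label{eq:chi}
\begin{aligned}
\chi_s(P_1,P_2)&\equiv\sum_\omega\frac{[P_1(\omega)-P_2(\omega)]^2}{sP_1(\omega)+(1-s)P_2(\omega)}\\
&\geq\frac{\Delta^2}{sV_1+(1-s)V_2+s(1-s)\Delta^2}\\
&=\chi_s(\hat P_1,\hat P_2).
\end{aligned}
\end{equation}
This is the Cauchy-Schwarz inequality for the covariance of $\phi$ and $(P_1-P_2)/Q$ in the mixture $Q=sP_1+(1-s)P_2$. It is an equality for the binary system, where all functions with zero mean are proportional to each other.

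To bring in the unobserved experiments, we choose weights $w_{ij}>0$ and minimize
\begin{equation}
\label{eq:F}
F(t_3,\dots,t_n)=\sum_{i\neq j}w_{ij}\,d(t_i\|t_j)
\end{equation}
over $[-1,1]^{n-2}$. The minimum $F_{\min}$ is attained in the interior, because $d(t_1\|{\pm1})=\infty$. Let $\hat P_3,\dots,\hat P_n$ be the minimizing binary distributions. For positive numbers $q_i$, we define the convex function
\begin{equation}
\label{eq:G}
G(q_1,\dots,q_n)=\sum_{i\neq j}w_{ij}\,q_i\ln\frac{q_i}{q_j}+\sum_{k\geq3}\mu_kq_k.
\end{equation}
The condition $\partial F/\partial t_k=0$ states that $\partial G/\partial q_k$ takes the same value at the two points $q_i=\hat P_i(+)$ and $q_i=\hat P_i(-)$. We choose the multipliers $\mu_k$ such that this value is zero. By convexity, both points then attain the minimum in
\begin{equation}
\label{eq:g}
g(q_1,q_2)=\min_{q_3,\dots,q_n}G(q_1,\dots,q_n).
\end{equation}
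The central step, proven in App.~\ref{app:rep}, is that $g$ is built from the summands of Eq.~\eqref{eq:chi},
\begin{equation}
\label{eq:rep}
g(q_1,q_2)=c_1q_1+c_2q_2+\int\frac{(q_1-q_2)^2\,d\nu(s)}{sq_1+(1-s)q_2},
\end{equation}
with constants $c_{1,2}$ and a finite, \textit{nonnegative} measure $\nu$ on $[0,1]$. Writing $\mu=\sum_k\mu_k$, we obtain
\begin{equation}
\label{eq:chain}
\begin{aligned}
\sum_{i\neq j}w_{ij}D_{ij}+\mu&=\sum_\omega G[P_1(\omega),\dots,P_n(\omega)]\\
&\geq\sum_\omega g[P_1(\omega),P_2(\omega)]\\
&\geq\sum_\pm g[\hat P_1(\pm),\hat P_2(\pm)]\\
&=F_{\min}+\mu.
\end{aligned}
\end{equation}
The first inequality is the definition of $g$. The second follows from Eqs.~\eqref{eq:chi} and \eqref{eq:rep}. The last line holds because the binary distributions attain the minimum in Eq.~\eqref{eq:g}.

It remains to remove the weights. Let $K$ be the set of arrays of real numbers $X_{ij}$ for which some choice of $t_3,\dots,t_n$ gives $X_{ij}\geq d(t_i\|t_j)$ for all $i\neq j$. This set is convex and closed, since $d$ is jointly convex and lower semicontinuous and the biases range over a compact set. If the array $D_{ij}$ were outside of $K$, a hyperplane would separate the two, $\sum w_{ij}D_{ij}<\inf_K\sum w_{ij}X_{ij}$. No weight can be negative, because every $X_{ij}$ can be increased without leaving $K$. As $X_{ij}\geq0$ in $K$, the strict inequality survives if we add a small positive constant to all weights. This contradicts Eq.~\eqref{eq:chain}. We conclude that there are biases $t_3,\dots,t_n\in[-1,1]$ such that
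\begin{equation}
\label{eq:main}
D_{ij}\geq d(t_i\|t_j)\hspace{.5cm}\text{for all }i\neq j,
\end{equation}
where $t_1$ and $t_2$ are given by Eq.~\eqref{eq:t12}. This is our main result. It holds for arbitrary probability distributions, including those with infinite $D_{ij}$ or vanishing variances, see App.~\ref{app:general}. The unknown biases may be restricted to $[t_2,t_1]$, because moving each of them to the nearest point of this interval increases none of the $d(t_i\|t_j)$.

Equation \eqref{eq:main} is also sufficient. As shown in App.~\ref{app:general}, any array $D_{ij}$ that satisfies it is a limit of the relative entropies of distributions with exactly the prescribed means and variances. No stronger TUR between these quantities can therefore be derived from the fluctuation relations alone. In particular, Eq.~\eqref{eq:main} implies Eqs.~\eqref{eq:symtur} and \eqref{eq:ps}.

For $n=2$, Eq.~\eqref{eq:main} is Theorem 2 of Ref.~\cite{nishiyama}, applied in both directions. The case $n\geq3$ does not follow by applying that theorem to each pair and eliminating the unknown moments. Each such bound tends to zero when the variance in the unobserved experiment becomes large \cite{nishiyama}. This is the compensation by a noisy backward experiment described in Ref.~\cite{potts2019}. Equation \eqref{eq:main} shows that an unobserved experiment cannot compensate in this way for two observed ones at once.

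\subsection{Eliminating the backward moments}
We now let $\phi$ be a current, $\phi(\omega^\dagger)=-\phi(\omega)$, with $\av{\phi}\neq0$. Here $\omega^\dagger$ is the time reverse of $\omega$, and the fluctuation relation reads $P_{\rm B}(\omega^\dagger)=e^{-\sigma_{\rm I}}P(\omega)$. Equation \eqref{eq:fr} is the case $\omega=(\phi,\sigma_{\rm I})$. Observing the forward experiment also gives the moments of its mirror image, so we may choose
\begin{equation}
\label{eq:mirror}
P_1=P,\hspace{.5cm}P_2(\omega)=P(\omega^\dagger),\hspace{.5cm}P_3=P_{\rm B}.
\end{equation}
Equation \eqref{eq:t12} then gives $t_1=-t_2=t$, with $t$ defined in Eq.~\eqref{eq:symtur}. The relative entropies $D_{23}$ and $D_{32}$ are the mean entropy productions $\Sigma\equiv\av{\sigma_{\rm I}}$ and $\Sigma_{\rm B}\equiv\av{\sigma_{\rm I}}_{\rm B}$. The quantity $A\equiv D_{13}=\av{\ln(P/P_{\rm B})}$ is the forward-backward asymmetry of Ref.~\cite{vu2025}, and we write $A_{\rm B}\equiv D_{31}$. By Eq.~\eqref{eq:main}, there is a $u\in[-t,t]$ such that
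\begin{equation}
\label{eq:forward}
\begin{aligned}
\Sigma&\geq d(t\|{-u}),&\hspace{.5cm}A&\geq d(t\|u),\\
\Sigma_{\rm B}&\geq d(-u\|t),&A_{\rm B}&\geq d(u\|t).
\end{aligned}
\end{equation}
No backward moment of $\phi$ appears. These conditions are again sufficient, also among distributions with the mirror structure of Eq.~\eqref{eq:mirror}, see App.~\ref{app:general}. For $P_{\rm B}=P$, we have $A=0$, which forces $u=t$ and returns Eq.~\eqref{eq:symtur}.

The bias $u$ is eliminated in App.~\ref{app:explicit}. For finite $\Sigma$ and $A$, the first line of Eq.~\eqref{eq:forward} is equivalent to
\begin{equation}
\label{eq:family}
w\Sigma+(1-w)A\geq\kappa(t)-\kappa[(1-2w)t]
\end{equation}
for all $w\in[0,1]$, where $\kappa(t)=d(t\|0)$. Two simpler consequences are
\begin{equation}
\label{eq:pinsker}
\frac{\var{\phi}}{\av{\phi}^2}\geq\frac{2}{(\sqrt{\Sigma}+\sqrt{A})^2}-1,
\end{equation}
which is optimal to leading order for small $\Sigma$ and $A$, and
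\begin{equation}
\label{eq:angle}
\frac{\sqrt{\var{\phi}}}{|\av{\phi}|}\geq\frac{1-\sqrt{(e^{\Sigma}-1)(e^{A}-1)}}{\sqrt{e^{\Sigma}-1}+\sqrt{e^{A}-1}}.
\end{equation}
The right-hand side of Eq.~\eqref{eq:angle} is positive unless
\begin{equation}
\label{eq:threshold}
e^{-\Sigma}+e^{-A}\leq1.
\end{equation}
This threshold is exact. For $t=1$, the first line of Eq.~\eqref{eq:forward} reads $e^{-\Sigma}\leq(1-u)/2$ and $e^{-A}\leq(1+u)/2$, which has a solution precisely if Eq.~\eqref{eq:threshold} holds. For costs below the threshold, the forward signal-to-noise ratio is thus bounded however noisy the backward experiment is. Above it, $\Sigma$ and $A$ impose no bound at all.

\subsection{Measurement and feedback}
We use the standard description of feedback control \cite{horowitz,sagawa}. The system follows a trajectory $x$, the measurements produce a record $y$, and the record causally determines a protocol $\lambda_y$. The joint distribution is $P(x,y)=P_{\rm m}(y|x)P(x|\lambda_y)$, where $P_{\rm m}$ is the product of the probabilities of the measurement outcomes and $P(x|\lambda_y)$ describes the system under a fixed protocol. Each fixed protocol and its time reverse $\lambda_y^\dagger$ obey
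\begin{equation}
\label{eq:fixed}
P_{\rm B}(x^\dagger|\lambda_y^\dagger)=e^{-\sigma(x,y)}P(x|\lambda_y).
\end{equation}
The information term is $I=\ln[P_{\rm m}(y|x)/P(y)]$, with $P(y)=\sum_xP(x,y)$. Its mean is the mutual information for a single measurement and the transfer entropy for repeated ones.

In the backward experiment of Refs.~\cite{horowitz,sagawa}, one draws $y$ from $P(y)$ and applies $\lambda_y^\dagger$, so that $\sigma_{\rm I}=\sigma+I$. Applying $\lambda_y$ instead defines the \textit{replay} experiment
\begin{equation}
\label{eq:replay}
P_{\rm R}(x,y)=P(y)P(x|\lambda_y)=e^{-I}P(x,y).
\end{equation}
The relative entropy of $P$ with respect to $P_{\rm R}$ is $\av{I}$. We denote the one in the opposite direction by $L=-\av{I}_{\rm R}$. For a single measurement of the initial state, $L$ is the lautum information \cite{palomar} between that state and the outcome. It is fixed by the initial distribution and the detector.

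First, let $\phi$ be observed in the forward and the backward experiment, as in Eq.~\eqref{eq:ps}. We set $P_1=P$, $P_2(x,y)=P(y)P_{\rm B}(x^\dagger|\lambda_y^\dagger)$, and $P_3=P_{\rm R}$. As usual, the backward experiment assigns the values $-\phi$, $-\sigma$, and $-I$ to a reversed trajectory, so that $\Delta=|\av{\phi}+\av{\phi}_{\rm B}|$. For arbitrary protocols, Eq.~\eqref{eq:main} provides a bias $u$ such that
\begin{equation}
\label{eq:six}
\begin{aligned}
\av{\sigma_{\rm I}}&\geq d(t_1\|t_2),&\hspace{.3cm}\av{\sigma_{\rm I}}_{\rm B}&\geq d(t_2\|t_1),\\
\av{I}&\geq d(t_1\|u),&L&\geq d(u\|t_1),\\
\av{\sigma}_{\rm B}&\geq d(t_2\|u),&\av{\sigma}_{\rm R}&\geq d(u\|t_2).
\end{aligned}
\end{equation}
The first line is the optimal version of Eq.~\eqref{eq:ps}. The other two lines use the same measured moments to constrain information and dissipation separately. For instance, they imply (see App.~\ref{app:explicit})
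\begin{equation}
\label{eq:split}
\frac{\var{\phi}+\var{\phi}_{\rm B}}{(\av{\phi}+\av{\phi}_{\rm B})^2}\geq\frac12\left[\frac{1}{\av{I}+\av{\sigma}_{\rm B}}-1\right],
\end{equation}
whatever the dissipation in the forward experiment.

Second, let only the forward experiment be observed. We assume that the records come in pairs $y,y^\dagger$, possibly with $y^\dagger=y$, such that
\begin{equation}
\label{eq:pairs}
P(x^\dagger|\lambda_{y^\dagger})=e^{-\sigma(x,y)}P(x|\lambda_y).
\end{equation}
That is, $\lambda_{y^\dagger}=\lambda_y^\dagger$, and the reversed protocols start from the same distribution as the original ones. An example is provided by cyclic protocols that start in equilibrium at inverse temperature $\beta$, without magnetic fields. Then $\sigma=-\beta W$, where the extracted work $W$ is a current. With $(x,y)^\dagger=(x^\dagger,y^\dagger)$, the replay experiment can serve as $P_{\rm B}$ in Eq.~\eqref{eq:mirror}. Equations \eqref{eq:replay} and \eqref{eq:pairs} give
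\begin{equation}
\label{eq:identify}
A=\av{I},\hspace{.4cm}A_{\rm B}=L,\hspace{.4cm}\Sigma=\av{\sigma}+\av{I}+\sigma_Y,
\end{equation}
where $\sigma_Y=\sum_yP(y)\ln[P(y)/P(y^\dagger)]$ is the irreversibility of the record (cf.~Ref.~\cite{vu2020}). Equation \eqref{eq:family} becomes
\begin{equation}
\label{eq:fbtur}
\av{I}+w\left(\av{\sigma}+\sigma_Y\right)\geq\kappa(t)-\kappa[(1-2w)t]
\end{equation}
for all $w\in[0,1]$. Every quantity in this TUR is an average over the forward experiment.

If each protocol is time symmetric, we can take $y^\dagger=y$, and $\sigma_Y=0$. Equation \eqref{eq:fbtur} then contains the generalized second law $\av{\sigma}+\av{I}\geq0$ as the case $w=1$. By Eq.~\eqref{eq:threshold}, a current without fluctuations requires strictly more,
\begin{equation}
\label{eq:onebit}
\av{I}\geq\ln\left(1+e^{-\av{\sigma}}\right).
\end{equation}
At zero mean entropy production, this is one full bit.

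Beyond this threshold, the precision is still limited by the noise of the detector. At fixed $\Sigma$ and for a large signal-to-noise ratio, the smallest lautum information allowed by Eq.~\eqref{eq:forward} is, to leading order,
\begin{equation}
\label{eq:lautum}
L_{\min}\simeq e^{-\Sigma}\ln\frac{\av{\phi}^2}{\var{\phi}},
\end{equation}
see App.~\ref{app:explicit}. Finite values of $\Sigma$ and $L$ thus always exclude a current without fluctuations.

\section{Examples}
We apply these results to three engines. The first saturates Eq.~\eqref{eq:six}. The second shows that Eq.~\eqref{eq:fbtur} remains informative for error-free measurements. The third shows that it is optimal among actual feedback processes.

\subsection{Szilard engine}
We take the version of the Szilard engine \cite{szilard} studied in Ref.~\cite{potts2019}. A wall divides a box into equal halves, and the side that holds the single particle is measured with error probability $\xi$. The indicated side is then slowly expanded to a fraction $v\in(0,1)$ of the box. The work is $\beta W=\ln(2v)$ if the particle is on that side and $\beta W=\ln(2-2v)$ otherwise.

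The particle is on the indicated side with probability $1-\xi$ in the forward experiment, $v$ in the backward experiment, and $1/2$ in the replay experiment. The ratios of the three distributions depend on nothing else. The engine is therefore itself a binary system. Whenever $\Delta\neq0$, all six relations in Eq.~\eqref{eq:six} are equalities, with
\begin{equation}
(t_1,t_2,u)=\pm(1-2\xi,\,2v-1,\,0).
\end{equation}

For $\xi=0$ and $v\to1$, the engine turns $\av{I}=\ln2$ into the work $\beta W=\ln2$, without fluctuations. This is consistent with Eq.~\eqref{eq:fbtur}, because the reversed protocols never occur and $\sigma_Y=\infty$. By Eq.~\eqref{eq:onebit}, any engine with time-symmetric protocols needs $\av{I}\geq\ln3$ for the same task.

\subsection{Two-level systems}
Consider a two-level system with gap $\varepsilon>0$. In equilibrium, it is excited with probability $f=1/(e^{\beta\varepsilon}+1)$. We measure its state without error and, if it is excited, flip it with a short, time-symmetric $\pi$ pulse. This gives
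\begin{equation}
\label{eq:single}
\begin{aligned}
\av{I}&=-f\ln f-(1-f)\ln(1-f),\\
\Sigma&=\av{I}-\beta\varepsilon f=-\ln(1-f).
\end{aligned}
\end{equation}
The reverse of a work-extracting trajectory never occurs in the forward experiment. Hence $\av{\sigma_{\rm I}}_{\rm B}$ diverges and Eq.~\eqref{eq:ps} gives no information. The relative entropy between the forward process and its own time reverse, on which Refs.~\cite{vu2020,vu2025} rest, diverges as well. In contrast, $f<1/2$ implies
\begin{equation}
e^{-\Sigma}+e^{-\av{I}}=1-f+f^f(1-f)^{1-f}>1.
\end{equation}
Equation \eqref{eq:angle} thus bounds the signal-to-noise ratio of every current at any positive, finite temperature.

To saturate the bound, we let the measurement choose among $N$ such systems. The engine runs through the following steps.
\begin{enumerate}
\item Equilibrate $N$ independent two-level systems. We write $x_k=1$ if system $k$ is excited and $x_k=0$ otherwise.
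\item Read out a detector that returns the label $y\in\{1,\dots,N\}$ with probability $r^{x_y}/\sum_kr^{x_k}$. The parameter $r>0$ sets its preference for excited systems.
\item Flip system $y$ with a time-symmetric $\pi$ pulse.
\end{enumerate}
The extracted work is $W=\varepsilon(2x_y-1)$, so that $\av{W^2}=\varepsilon^2$. Equation \eqref{eq:pairs} holds with $y^\dagger=y$ and $\sigma=-\beta W$. For $N\to\infty$, the selected system is excited with probability $p=rf/(1-f+rf)$. In terms of $t'=2p-1$ and $u'=2f-1$, we show in App.~\ref{app:spins} that $\av{W}\to\varepsilon t'$ and
\begin{equation}
\label{eq:spins}
\begin{aligned}
\Sigma&\to d(t'\|{-u'}),&\hspace{.4cm}\av{I}&\to d(t'\|u'),\\
\Sigma_{\rm B}&\to d(-u'\|t'),&L&\to d(u'\|t').
\end{aligned}
\end{equation}
All four relations in Eq.~\eqref{eq:forward} become equalities, with $(t,u)=(t',u')$ for $p>1/2$ and $(t,u)=(-t',-u')$ for $p<1/2$. By varying $r$ and $\beta\varepsilon$, we reach every pair with $0<t<1$ and $0<|u|<1$, and the remaining ones as limits. Equation \eqref{eq:fbtur} with $\sigma_Y=0$ is thus the exact trade-off between precision, dissipation, and information for time-symmetric feedback. If we let $r\to\infty$ after $N\to\infty$, the work tends to $\varepsilon$ in every run and $\av{I}\to\ln(1+e^{\beta\varepsilon})$, which saturates Eq.~\eqref{eq:onebit}.

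\section{Conclusions}
We determined all constraints that the means and variances of an observable in two experiments place on the relative entropies between any number of experiments. For feedback processes, these constraints separate information from dissipation, and they limit the forward precision without reference to backward moments. Our bounds are optimal given the fluctuation relations alone, and therefore necessarily weak when the costs are large. Assumptions on the dynamics, as in Refs.~\cite{honma,tojo}, can give stronger bounds in that regime. The case of three observed experiments remains open, since their moments generally cannot be matched by a binary system.

Several special cases and ingredients have precedents. If the reference distribution is symmetric, so that $\Sigma=A$, Eq.~\eqref{eq:pinsker} is an inequality of Cerf and Gorny \cite{cerf}. A signal-to-noise ratio that is bounded by the square root of the information was obtained for Gaussian work statistics in Ref.~\cite{vidrighin}. For a single pair of distributions, moment bounds are known for other divergences as well \cite{nishiyama2021,bach,salazar}. The step that makes them available for unobserved experiments is Eq.~\eqref{eq:rep}, which shows that the required form survives the elimination of any number of distributions.

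\appendix

\section{Integral representation}
\label{app:rep}
Here we prove Eq.~\eqref{eq:rep} for arbitrary $w_{ij}>0$ and real $\mu_k$. Since $G$ is homogeneous of degree one, so is $g$, and we may set $q_1=z$ and $q_2=1$. We will show that $\partial_zg(z,1)$ continues analytically to the upper half plane with a nonnegative imaginary part.

\subsection{The minimizer}
Fix $z>0$ and consider $G$ as a function of $q_3,\dots,q_n$. All of its terms are convex, and the terms $w_{k1}q_k\ln(q_k/z)$ make its Hessian positive definite. We keep these terms, as well as $w_{1k}z\ln(z/q_k)$, and bound the others using $q_i\ln(q_i/q_j)\geq q_i-q_j$. This shows that $G\to\infty$ if any $q_k$ tends to zero or infinity. The sublevel sets of $G$ are thus compact and there is a unique minimizer $q_k(z)$. It is smooth by the implicit function theorem.

The minimizer can be reached by starting from $q_k=1$ and minimizing over one variable at a time, in cyclic order. Indeed, the iterates stay in a compact convex set on which the Hessian is bounded from below by a positive constant. Each step therefore lowers $G$ by at least a constant times its squared length, and the step lengths tend to zero. Each partial derivative vanishes right after its variable has been updated. By uniform continuity, the gradient tends to zero, and the iterates converge to the minimizer.

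A single step can be solved as for the Jeffreys centroid \cite{nielsen}. With $b=\sum_{j\neq k}w_{kj}$ and
\begin{equation}
\label{eq:means}
a=\sum_{j\neq k}\frac{w_{jk}}{b}q_j,\hspace{.4cm}\gamma=e^{-1-\mu_k/b}\prod_{j\neq k}q_j^{w_{kj}/b},
\end{equation}
the condition $\partial G/\partial q_k=0$ reads $\ln(q_k/\gamma)=a/q_k$. Its solution is
\begin{equation}
\label{eq:lambert}
q_k=\gamma\,e^{\mathcal W(a/\gamma)},
\end{equation}
where $\mathcal W$ is the principal branch of the Lambert function, $\mathcal W(\zeta)e^{\mathcal W(\zeta)}=\zeta$.

\subsection{Analytic continuation}
Let $\mathcal C$ be the class of functions $q=e^\psi$ such that $\psi$ is analytic in the cut plane $\mathbb C\setminus(-\infty,0]$, real on the positive axis, and obeys
\begin{equation}
\label{eq:class}
0\leq\arg q(z)\equiv\im\psi(z)\leq\arg z\hspace{.4cm}\text{for }\im z>0.
\end{equation}
These are known as complete Bernstein functions \cite{schilling}. We claim that the minimizers $q_k(z)$ belong to $\mathcal C$. A related property of means defined by a single implicit equation is known from operator theory \cite{palfia}. We give a direct argument for the coupled equations.

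The class $\mathcal C$ contains $z$ and the positive constants, and it is closed under weighted geometric means. It is closed under positive linear combinations because the sector in Eq.~\eqref{eq:class} is a convex cone with an opening angle below $\pi$. If all $q_j$ with $j\neq k$ are in $\mathcal C$, then so are $a$ and $\gamma$, and $\zeta=a/\gamma$ takes values in the cut plane.

The function $\mathcal W$ is analytic in the cut plane, it is positive on the positive axis, and $\im\mathcal W(\zeta)$ has the sign of $\im\zeta$ \cite{corless}. The identity $\mathcal W+\ln\mathcal W=\ln\zeta$ therefore extends from the positive axis to the cut plane. Its imaginary part is
\begin{equation}
\im\mathcal W(\zeta)+\arg\mathcal W(\zeta)=\arg a-\arg\gamma.
\end{equation}
The two terms on the left have the same sign, so that $\im\mathcal W$ lies between zero and $\arg a-\arg\gamma$. By Eq.~\eqref{eq:lambert}, $\arg q_k=\arg\gamma+\im\mathcal W$ lies between $\arg\gamma$ and $\arg a$. The updated $q_k$ is thus in $\mathcal C$, and by induction so are all iterates.

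The logarithms of the iterates converge on the positive axis. Their imaginary parts are bounded by $\pi$, which bounds their derivatives on compact subsets of the cut plane. They are therefore locally bounded, and by Vitali's theorem they converge to an analytic function in the cut plane. The limit inherits Eq.~\eqref{eq:class}, which proves the claim.

\subsection{The representation}
Since $G$ is stationary at the minimizer, $h(z)\equiv\partial_zg(z,1)$ equals $\partial G/\partial q_1$, i.e.,
\begin{equation}
h(z)=\sum_{j\neq1}\left[w_{1j}\left(1+\ln\frac{z}{q_j(z)}\right)-w_{j1}\frac{q_j(z)}{z}\right].
\end{equation}
This function is analytic in the cut plane and real on the positive axis. By Eq.~\eqref{eq:class}, each of its terms has a nonnegative imaginary part for $\im z>0$. According to Nevanlinna's theorem (see Sec.~V.4 of Ref.~\cite{bhatia}), any function with these properties has the form
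\begin{equation}
h(z)=h(1)+c(z-1)+\int\frac{(z-1)\,dm(\lambda)}{(1+\lambda)(z+\lambda)},
\end{equation}
where $c\geq0$ and $m$ is a nonnegative measure on $[0,\infty)$ with $\int(1+\lambda)^{-2}dm<\infty$. We substitute $s=1/(1+\lambda)$ and count $c$ as a point mass at $s=0$. This gives
\begin{equation}
h(z)=h(1)+\int\frac{(z-1)\,d\rho(s)}{sz+1-s},
\end{equation}
with a finite, nonnegative measure $\rho$ on $[0,1]$. We integrate from $1$ to $z$ using
\begin{equation}
\int_1^z\frac{(z'-1)\,dz'}{sz'+1-s}=\int_0^1\frac{(z-1)^2\,\tau\,d\tau}{\tau sz+1-\tau s},
\end{equation}
which follows from $z'=1+\tau(z-1)$. Let $\nu$ be the image of the measure $\tau\,d\tau\,d\rho(s)$ under the map $(\tau,s)\mapsto\tau s$. Then
\begin{equation}
g(z,1)=g(1,1)+h(1)(z-1)+\int\frac{(z-1)^2\,d\nu(s)}{sz+1-s}.
\end{equation}
Setting $z=q_1/q_2$ and multiplying by $q_2$ yields Eq.~\eqref{eq:rep}.

\section{General distributions and optimality}
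\label{app:general}
\subsection{General distributions}
Let the $P_i$ be arbitrary probability measures on a common measurable space, with $V_{1,2}<\infty$ and $\Delta>0$. We set $D_{ij}=\infty$ if $P_i$ is not absolutely continuous with respect to $P_j$. Choose functions $\phi_M$, each with finitely many values, such that $|\phi_M|\leq|\phi|$ and $\phi_M\to\phi$ pointwise. We replace each $P_i$ by the distribution of $\phi_M$ under $P_i$, and mix it with the uniform distribution on the values of $\phi_M$. The weight $\eta_M>0$ of the uniform distribution is the same for all $i$ and obeys $\eta_M(1+\max\phi_M^2)\to0$.

The first operation increases no relative entropy by the data processing inequality, and the second increases none by joint convexity. The means and variances in experiments 1 and 2 tend to the original ones by dominated convergence. For large $M$, the derivation in the main text applies and gives $D_{ij}\geq d(t_i^M\|t_j^M)$. Equation \eqref{eq:t12} is continuous for $\Delta>0$, so that $t_{1,2}^M\to t_{1,2}$. The other biases converge along a subsequence. Equation \eqref{eq:main} now follows from the lower semicontinuity of $d$.

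\subsection{Optimality}
Let the moments be given, together with biases and target values $D_{ij}$ that obey Eq.~\eqref{eq:main}. The binary system has the required moments, and its relative entropies are $d(t_i\|t_j)$. It suffices to raise one of them by any amount $c>0$ while leaving the others and the moments unchanged. To this end, we append an independent bit on which $\phi$ does not depend. The bit equals one with probability $\eta$ in experiment $i$, $\eta e^{-c/\eta}$ in experiment $j$, and $\eta^2$ in all other experiments. It adds $c+O(\eta)$ to $D_{ij}$ and $O(\eta|\ln\eta|)$ to every other relative entropy. With one such bit for each pair, the target values are reached as $\eta\to0$. Infinite values are approached by letting $c$ grow.

For Eq.~\eqref{eq:forward}, the construction has to respect time reversal. We start from two outcomes that are exchanged by time reversal, with $\phi=\pm\sqrt{\av{\phi^2}}$. The bias towards the sign of $\av{\phi}$ is $t$ in $P$ and $u$ in $P_{\rm B}$. This gives four equalities. We then append independent variables with values $0,\pm1$ that are odd under time reversal. The choice
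\begin{equation}
\begin{gathered}
P(1)=\eta,\hspace{.5cm}P_{\rm B}(1)=\eta e^{-c/\eta},\\
P(-1)=P_{\rm B}(-1)=\eta^2
\end{gathered}
\end{equation}
raises $A$ by $c$ and leaves $A_{\rm B}$, $\Sigma$, and $\Sigma_{\rm B}$ unchanged as $\eta\to0$. Exchanging $P_{\rm B}(1)$ and $P_{\rm B}(-1)$ raises $\Sigma$ instead. Exchanging the roles of $P$ and $P_{\rm B}$ covers $A_{\rm B}$ and $\Sigma_{\rm B}$.

\section{Explicit bounds}
\label{app:explicit}
With $\bar u=(1-2w)t$, the definition of $d$ gives
\begin{equation}
\begin{aligned}
&w\,d(t\|{-u})+(1-w)\,d(t\|u)\\
&\hspace{1.5cm}=\kappa(t)-\kappa(\bar u)+d(\bar u\|u).
\end{aligned}
\end{equation}
The minimum over $u$ is the right-hand side of Eq.~\eqref{eq:family}. The pairs $(\Sigma,A)$ allowed by the first line of Eq.~\eqref{eq:forward} form a closed convex set, and Eq.~\eqref{eq:family} lists its supporting half planes. The two descriptions are thus equivalent.

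Pinsker's inequality $d(t\|u)\geq(t-u)^2/2$ yields $\sqrt{2\Sigma}+\sqrt{2A}\geq(t+u)+(t-u)=2t$, which is Eq.~\eqref{eq:pinsker}. Pinsker's inequality becomes an equality to leading order for small $t$ and $u$.

For Eq.~\eqref{eq:angle}, we write $t=\sin\theta$ and $u=\sin\theta'$, with $|\theta'|\leq\theta\leq\pi/2$. Jensen's inequality gives
\begin{equation}
\begin{aligned}
d(t\|u)&\geq-2\ln\sum_\pm\frac{\sqrt{(1\pm t)(1\pm u)}}{2}\\
&=-2\ln\cos\frac{\theta-\theta'}{2}.
\end{aligned}
\end{equation}
The first line of Eq.~\eqref{eq:forward} then implies $(\theta-\theta')/2\leq\arctan\sqrt{e^A-1}$ and $(\theta+\theta')/2\leq\arctan\sqrt{e^\Sigma-1}$. We add these inequalities and take the cotangent, which decreases on $(0,\pi)$. Since $\cot^2\theta=\var{\phi}/\av{\phi}^2$, this gives Eq.~\eqref{eq:angle}.

For Eq.~\eqref{eq:split}, we note that $d(t_1\|u)+d(t_2\|u)$ is smallest at $u=(t_1+t_2)/2$. Using $\kappa(t)\geq t^2/2$, Eq.~\eqref{eq:six} gives
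\begin{equation}
\begin{aligned}
\av{I}+\av{\sigma}_{\rm B}&\geq\sum_\pm(\hat P_1+\hat P_2)\,\kappa\bigg(\frac{\hat P_1-\hat P_2}{\hat P_1+\hat P_2}\bigg)\\
&\geq\frac{\chi_{1/2}(\hat P_1,\hat P_2)}{4}=\frac{\Delta^2}{\Delta^2+2(V_1+V_2)},
\end{aligned}
\end{equation}
which can be rearranged into Eq.~\eqref{eq:split}.

For Eq.~\eqref{eq:lautum}, we set $\delta=(1-t)/2$ and $q=(1-u)/2\in[\delta,1-\delta]$. The function $d(t\|{-u})$ decreases with $q$ and tends to $-\ln q$ as $\delta\to0$. The smallest $q$ allowed by $\Sigma\geq d(t\|{-u})$ therefore tends to $e^{-\Sigma}$. The function $d(u\|t)$ increases with $q$ and equals $q\ln(1/\delta)+O(1)$. Equation \eqref{eq:lautum} follows from $\var{\phi}/\av{\phi}^2\simeq4\delta$.

\section{Many two-level systems}
\label{app:spins}
A trajectory of this engine is fixed by the initial configuration $x$ and the label $y$. Its reverse starts from the configuration in which $x_y$ is flipped. The ratio of the two Boltzmann weights is $e^{\beta W}$, which proves Eq.~\eqref{eq:pairs}. By symmetry, $P(y)=1/N$, so that
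\begin{equation}
I=x_y\ln r-\ln S_N,\hspace{.6cm}S_N=\frac1N\sum_kr^{x_k}.
\end{equation}
The quantity $S_N$ lies between $1$ and $r$. By the law of large numbers, it tends in probability to $S=1-f+rf$ in the forward and the replay experiment, which share the same distribution of $x$. The same holds after time reversal, which changes a single $x_k$. In all averages, we may thus replace $S_N$ by $S$ as $N\to\infty$.

Using $r/S=p/f$, $1/S=(1-p)/(1-f)$, and $e^{\beta\varepsilon}=(1-f)/f$, we obtain
\begin{equation}
\begin{aligned}
x_y=1:&\hspace{.3cm}e^{I}\to\frac{p}{f},&e^{\sigma+I}&\to\frac{p}{1-f},\\
x_y=0:&\hspace{.3cm}e^{I}\to\frac{1-p}{1-f},&\hspace{.3cm}e^{\sigma+I}&\to\frac{1-p}{f}.
\end{aligned}
\end{equation}
The event $x_y=1$ has probability $f$ in the replay experiment and $1-f$ in its time reverse. Since $P=e^IP_{\rm R}$, its probability in the forward experiment tends to $p$, which gives $\av{W}\to\varepsilon t'$. Averaging $I$ and $\sigma+I$ over the forward experiment gives the first line of Eq.~\eqref{eq:spins}. Averaging $-I$ over the replay experiment and $-\sigma-I$ over its time reverse gives the second.

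\end{document}
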